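\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Dixmier traces of Hankel operators]{An elementary approach to Dixmier traces of Hankel operators in Lorentz ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goffeng-Usachev that estimates Dixmier traces of powers of Hankel operators by Besov norms. Two pointwise inequalities for a monotone function replace the extrapolation and Tauberian theorems of the original argument. Non-measurable Hankel operators are obtained by replacing arcs of the graph of the Lorentz function by chords. This also covers the Lorentz ideals that the original construction left out.
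\end{abstract}

\maketitle

\section{Introduction}

A Dixmier trace \cite{Dix} records how fast the sum of the singular values of an operator diverges, and it serves as the integral in noncommutative geometry \cite{Connes}. The singular values of a Hankel operator are seldom accessible, but Peller's theorem \cite{Peller} compares its Schatten norms with Besov norms of the symbol. One therefore wants to read off the size of a Dixmier trace from the growth of Besov norms near a critical exponent.

For the logarithmic ideal, membership was characterized in this way by Li-Russo \cite{LR}, and the traces were estimated by Engli\v{s}-Zhang \cite{EZ}. Goffeng-Usachev \cite{GU} treated all powers $p\geq 1$ and general Lorentz ideals. Their proof relies on the extrapolation theory of Gayral-Sukochev \cite{GS}, including a residue formula derived from a weak$^*$ version of Karamata's Tauberian theorem, and on a separate submajorization argument for the distance to the separable part. We observe that none of this is needed for two-sided estimates. It suffices to cut the singular value function at the points $t,t^2,t^4,\ldots$. The resulting inequality holds before any limit is taken, so it handles membership, traces and distance at once.

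Non-measurable Hankel operators, on which two Dixmier traces disagree, were built from lacunary series in \cite[Section 6]{EZ} and \cite[Section 5]{GU}; see also \cite{GG}. In \cite{GU} the coefficients come from an integral equation, which is analyzed by the theory of regular variation. We also use a lacunary series, but its coefficients are simply the $p$-th roots of slopes of a concave function.

We now state the result; the notation is explained in Sections \ref{sec:lorentz} and \ref{sec:hankel}. Throughout, $p\geq 1$, and $\psi:[0,\infty)\to[0,\infty)$ is increasing and concave, with $\psi(0)=0$ and $\psi(t)\to\infty$ as $t\to\infty$. We assume that
\begin{equation}
\label{eq:A}
A_\psi(\alpha):=\lim_{t\to\infty}\frac{\psi(t^\alpha)}{\psi(t)}\quad\text{exists and is finite for every }\alpha>1.
\end{equation}
Let $\|\cdot\|_{B_q}$ be the dyadic norm on the Besov space $B_q:=B^{1/q}_{q,q}(S^1)$. Let $(\|\cdot\|_{B_q,*})_{q\geq p}$ be any family of norms on these spaces such that, for some $p_0>p$ and $C_0>0$,
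\begin{equation}
\label{eq:norms}
C_0^{-1}\|f\|_{B_q}\leq \|f\|_{B_q,*}\leq C_0\|f\|_{B_q},\qquad p\leq q\leq p_0.
\end{equation}
The relation $X\sim Y$ means that $C^{-1}X\leq Y\leq CX$ with $C$ depending only on $p$, $\psi$, $p_0$ and $C_0$. The norm of an element outside the space in question is $+\infty$.

\begin{thm}[cf. {\cite[Theorem 1.1]{GU}}]
\label{thm:main}
Let $f$ be holomorphic in the unit disc.
\begin{enumerate}
\item[I)] $H_{\bar f}\in\M_\psi^{(p)}$ if and only if
$\displaystyle\sup_{p<q\leq p_0}\frac{\|f\|_{B_q,*}^q}{\psi(\e^{1/(q-p)})}<\infty$.
\item[II)] If $H_{\bar f}\in\M_\psi^{(p)}$, then every exponentiation invariant extended limit $\omega$ satisfies
$$\Tr_{\omega,\psi}(|H_{\bar f}|^p)\sim\lim_{q-p\to\tilde\omega}\frac{\|f\|_{B_q,*}^q}{\psi(\e^{1/(q-p)})}.$$
\item[III)] The distance to the separable part satisfies
$$\inf_{A\in\M_{\psi,0}}\big\||H_{\bar f}|^p-A\big\|_{\M_\psi}\sim\limsup_{q\searrow p}\frac{\|f\|_{B_q,*}^q}{\psi(\e^{1/(q-p)})}.$$
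\end{enumerate}
Moreover, there is a holomorphic $f\in\bigcap_{q>p}B_q$ for which $|H_{\bar f}|^p$ belongs to $\M_\psi$ and is non-measurable.
\end{thm}

Two hypotheses of \cite{GU} are absent here. One is the bound $\|\psi'\|_{L^q}\leq C\psi(\e^{1/(q-1)})$. The other, imposed there for the last assertion, is that $A_\psi\not\equiv1$; it excludes for instance $\psi(t)=\log(1+\log(1+t))$. We do not recover the exact residue formula of \cite{GS}, which is not needed for Theorem \ref{thm:main}.

\begin{rem}
In \cite{GU} the supremum in I) is written over all $q>p$. It has to be read over a bounded range, as in \cite[Corollary 2.4]{GU}. Indeed, for $f(z)=2z^2$ the operator $H_{\bar f}$ has rank two, whereas $\|f\|_{B_q}^q/\psi(\e^{1/(q-p)})=2^{q+1}/\psi(\e^{1/(q-p)})\to\infty$ as $q\to\infty$.
\end{rem}

Section \ref{sec:lorentz} contains the two inequalities. Parts I)--III) are deduced in Section \ref{sec:hankel}, and the non-measurable operator is constructed in Section \ref{sec:nonmeas}. As in \cite{GU}, the only fact about Hankel operators that we use is Peller's theorem with locally uniform constants. A reader who accepts that theorem can stop after Section \ref{sec:nonmeas}; for completeness we prove it in Section \ref{sec:peller}.

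\section{Lorentz ideals and extrapolation}
\label{sec:lorentz}

\subsection{Ideals and traces}

For a bounded operator $T$ on a separable Hilbert space, let $\mu_T(s):=\inf\{\|T-F\|:\operatorname{rank}F\leq s\}$ be its singular value function. The Schatten class $\Sch^q$ and the Lorentz ideal $\M_\psi$ are defined by the norms
$$\|T\|_q:=\Big(\int_0^\infty\mu_T(s)^q\dd s\Big)^{1/q},\qquad
\|T\|_{\M_\psi}:=\sup_{t>0}\frac1{\psi(t)}\int_0^t\mu_T(s)\dd s.$$
We write $\M_{\psi,0}$ for the closure of the finite rank operators in $\M_\psi$, and $T\in\M_\psi^{(p)}$ means that $|T|^p\in\M_\psi$. Recall that $\mu_{|T|^p}=\mu_T^p$.

An extended limit is a state $\omega$ on $L^\infty(0,\infty)$ that annihilates the functions tending to $0$ at infinity. It can thus be applied to any measurable function that is defined and bounded for large $t$. It is exponentiation invariant if $t\mapsto g(t^\alpha)$ and $g$ have the same image under $\omega$ for all $g$ and all $\alpha\geq1$. For such $\omega$, the Dixmier trace of a positive $A\in\M_\psi$ is
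$$\Tr_{\omega,\psi}(A):=\omega\Big(t\mapsto\frac1{\psi(t)}\int_0^t\mu_A(s)\dd s\Big).$$
This extends to a trace on $\M_\psi$ by \cite[Proposition 1.12]{GS}, although we only use the defining formula. Finally, $\lim_{h\to\tilde\omega}x(h):=\omega\big(t\mapsto x(1/\log t)\big)$.

We need three properties of $\psi$. By concavity, $t/\psi(t)$ is non-decreasing. Also, there are constants $D,C_\psi\geq1$ with
\begin{equation}
\label{eq:psi}
\psi(t^2)\leq D\psi(t)\quad\text{and}\quad\psi(t)\leq C_\psi\sqrt t,\qquad t\geq1.
\end{equation}
The first bound comes from \eqref{eq:A} with $\alpha=2$. It implies the second, because $\psi(t)\leq D^n\psi(2)$ and $\sqrt t\geq 2^{2^{n-2}}$ when $2^{2^{n-1}}\leq t\leq2^{2^n}$.

\subsection{Comparing partial sums with Schatten norms}

For a bounded non-increasing function $\mu:(0,\infty)\to[0,\infty)$, put
$$\sigma_\mu(t):=\frac1{\psi(t)}\int_0^t\mu(s)^p\dd s\quad(t>0),\qquad
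\zeta_\mu(t):=\frac1{\psi(t)}\int_0^\infty\mu(s)^{p+1/\log t}\dd s\quad(t>1).$$
Note that $\sigma_\mu$ is bounded on bounded intervals, since $\mu$ is bounded and $t/\psi(t)$ is non-decreasing. We also set
$$w_0:=1,\qquad w_n:=D^n\exp(-2^{n-2}/p)\quad(n\geq1),\qquad w:=\sum_{n\geq0}w_n<\infty.$$

\begin{thm}
\label{thm:extra}
Let $\mu$ be as above and let $t_0>1$.
\begin{enumerate}
\item[(i)] $\sigma_\mu$ is bounded if and only if $\zeta_\mu$ is bounded on $[t_0,\infty)$.
\item[(ii)] Suppose that $\sigma_\mu$ is bounded. If $L$ is either $\limsup_{t\to\infty}$ or an exponentiation invariant extended limit, then
$$\e^{-1}L(\sigma_\mu)\leq L(\zeta_\mu)\leq w\,L(\sigma_\mu).$$
\end{enumerate}
\end{thm}

Statements of type (i) are familiar in extrapolation theory, as is the role of the substitution $t\mapsto t^2$; see \cite{ALM,GS}. We derive both parts from the next lemma. Its first inequality is a variant of estimates in \cite[Theorem 4.5]{CRSS} and \cite[Propositions 7 and 8]{EZ}. The second is what replaces the Tauberian and submajorization arguments.

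\begin{lem}
\label{lem:key}
For all $t>1$,
\begin{equation}
\label{eq:lower}
\sigma_\mu(t)\leq\frac1{\psi(t)}+\e\,\zeta_\mu(t).
\end{equation}
If $\sigma_\mu$ is bounded, there is a $K>0$, depending on $\mu$, such that for all $t>1$,
\begin{equation}
\label{eq:upper}
\zeta_\mu(t)\leq K^{1/\log t}\sum_{n\geq0}w_n\,\sigma_\mu(t^{2^n}).
\end{equation}
\end{lem}

\begin{proof}
Put $h:=1/\log t$, so that $t^h=\e$. Wherever $\mu^p>1/t$ we have $\mu^h>\e^{-1/p}\geq\e^{-1}$. Hence $\mu^p\leq1/t+\e\,\mu^{p+h}$ everywhere, and integration over $(0,t)$ gives \eqref{eq:lower}.

Now let $\sigma_\mu$ be bounded. Since $\mu$ is non-increasing, $\mu(s)^p\leq\sigma_\mu(s)\psi(s)/s$. By \eqref{eq:psi} there is a $K>0$ with
$$\mu(s)\leq K\min\{1,s^{-1/(2p)}\},\qquad s>0.$$
Split $(0,\infty)$ into $J_0:=(0,t)$ and $J_n:=[t^{2^{n-1}},t^{2^n})$, $n\geq1$. On $J_0$ we have $\mu^h\leq K^h$, and on $J_n$ with $n\geq 1$ we have $\mu^h\leq K^h\exp(-2^{n-2}/p)$. Moreover,
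$$\int_{J_n}\mu(s)^p\dd s\leq\psi(t^{2^n})\,\sigma_\mu(t^{2^n})\leq D^n\psi(t)\,\sigma_\mu(t^{2^n}),\qquad n\geq0.$$
Thus $\int_{J_n}\mu^{p+h}\leq K^hw_n\psi(t)\sigma_\mu(t^{2^n})$, and summing over $n$ gives \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extra}]
Part (i) is immediate from \eqref{eq:lower} and \eqref{eq:upper}. In (ii), either choice of $L$ is monotone and sublinear, ignores terms tending to $0$, and is invariant under $t\mapsto t^2$. So \eqref{eq:lower} gives the left inequality. Since $K^{1/\log t}\to1$, \eqref{eq:upper} gives, for every $N$,
$$L(\zeta_\mu)\leq L(\sigma_\mu)\sum_{n\leq N}w_n+\|\sigma_\mu\|_\infty\sum_{n>N}w_n.$$
Let $N\to\infty$.
\end{proof}

For part III) we need the well known distance formula (cf. \cite[p.~267]{CRSS} and \cite[Lemma 2.3]{GU}), which has a direct proof.

\begin{lem}
\label{lem:dist}
If $T\in\M_\psi^{(p)}$ and $\mu=\mu_T$, then
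$$\inf_{A\in\M_{\psi,0}}\big\||T|^p-A\big\|_{\M_\psi}=\limsup_{t\to\infty}\sigma_\mu(t).$$
\end{lem}

\begin{proof}
It suffices to take the infimum over $A$ of finite rank. For these, subadditivity of partial sums of singular values gives
$\sigma_\mu(t)\leq\||T|^p-A\|_{\M_\psi}+\|A\|_1/\psi(t)$,
which proves ``$\geq$''.

Conversely, $T$ is compact because $\mu(s)^p=O(s^{-1/2})$. Let $A_N$ consist of the first $N$ terms in the spectral expansion of $|T|^p$. The singular value function of $|T|^p-A_N$ is $\mu(s+N)^p\leq\min\{\mu(N)^p,\mu(s)^p\}$. Hence, for any $\tau>0$,
$$\big\||T|^p-A_N\big\|_{\M_\psi}\leq\max\Big\{\mu(N)^p\frac{\tau}{\psi(\tau)},\ \sup_{t\geq\tau}\sigma_\mu(t)\Big\}.$$
Let $N\to\infty$ and then $\tau\to\infty$.
\end{proof}

\section{Hankel operators and Besov norms}
\label{sec:hankel}

We give $S^1$ its normalized arc length measure and let $P$ be the orthogonal projection of $L^2(S^1)$ onto the Hardy space. For $f=\sum_{k\geq0}\hat f(k)z^k$ holomorphic in the disc, the Hankel operator $H_{\bar f}=(1-P)\bar fP$ is determined by its matrix
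$$\langle H_{\bar f}z^k,z^{-j}\rangle=\overline{\hat f(j+k)},\qquad j\geq1,\ k\geq0.$$
Let $W_0:=1+z$. For $n\geq1$, let $W_n$ be the polynomial whose coefficients $\hat W_n(k)$ equal $1$ at $k=2^n$, vanish outside $(2^{n-1},2^{n+1})$, and are affine in $k$ on $[2^{n-1},2^n]$ and on $[2^n,2^{n+1}]$. The dyadic Besov norm is given by
$$\|f\|_{B_q}^q:=\sum_{n\geq0}2^n\|W_n*f\|_{L^q}^q.$$
(In \cite{GU} one has $W_0=1$. This alters $\|f\|_{B_q}^q$ by an amount that is bounded for $q\leq p_0$, and so has no effect on Theorem \ref{thm:main}.)

\begin{thm}[Peller]
\label{thm:peller}
For holomorphic $f$ and $1\leq q\leq p_0$,
$$\|f\|_{B_q}\sim|f(0)|+\|H_{\bar f}\|_q,$$
with constants depending only on $p_0$.
\end{thm}

For fixed $q$ this is in \cite[Chapter 6]{Peller}. For the dependence on $q$, see \cite[Theorem 0.1]{dlS} or Section \ref{sec:peller}.

\begin{proof}[Proof of Theorem \ref{thm:main}, parts I)--III)]
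If $H_{\bar f}$ is unbounded, Theorem \ref{thm:peller} shows that all the norms involved are infinite, and there is nothing to prove. Otherwise let $\mu:=\mu_{H_{\bar f}}$ and substitute $q=p+1/\log t$. The range $p<q\leq p_0$ becomes $t\geq t_0:=\e^{1/(p_0-p)}$. By \eqref{eq:norms} and Theorem \ref{thm:peller},
$$\frac{\|f\|_{B_q,*}^q}{\psi(\e^{1/(q-p)})}\sim\frac{\|H_{\bar f}\|_q^q+|f(0)|^q}{\psi(t)}=\zeta_\mu(t)+\frac{|f(0)|^q}{\psi(t)},\qquad t\geq t_0.$$
The last term is bounded and tends to $0$.

Now $H_{\bar f}\in\M_\psi^{(p)}$ means that $\sigma_\mu$ is bounded, so I) is Theorem \ref{thm:extra}(i). Since $\Tr_{\omega,\psi}(|H_{\bar f}|^p)=\omega(\sigma_\mu)$, part II) is Theorem \ref{thm:extra}(ii) with $L=\omega$. By Lemma \ref{lem:dist}, part III) is Theorem \ref{thm:extra}(ii) with $L=\limsup$ when $\sigma_\mu$ is bounded. When $\sigma_\mu$ is unbounded, the left side of III) is infinite, and so is the right side by \eqref{eq:lower}.
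\end{proof}

\section{Non-measurability}
\label{sec:nonmeas}

The extended limits that we need are obtained by the usual averaging over long intervals.

\begin{lem}
\label{lem:limits}
Let $v_j\geq2$ and $v_j\to\infty$. There is an exponentiation invariant extended limit $\omega$ such that $\omega(g)=c$ whenever $g\in L^\infty(0,\infty)$ and $\sup_{[v_j,v_j^j]}|g-c|\to0$.
\end{lem}

\begin{proof}
Fix a free ultrafilter $\mathcal U$ on the integers $j\geq2$ and set
$$\omega(g):=\lim_{j\to\mathcal U}\frac1{\log j}\int_1^jg(v_j^x)\frac{\mathrm{d}x}{x}.$$
This is a state with the stated property, and in particular an extended limit. Replacing $g(t)$ by $g(t^\alpha)$ moves the interval of integration to $[\alpha,\alpha j]$. This changes the $j$-th average by at most $2\|g\|_\infty\log\alpha/\log j$, which tends to $0$.
\end{proof}

The following theorem gives the last assertion of Theorem \ref{thm:main}.

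\begin{thm}
\label{thm:nonmeas}
There are a holomorphic $f\in\bigcap_{q>p}B_q$ with $H_{\bar f}\in\M_\psi^{(p)}$ and exponentiation invariant extended limits $\omega_0,\omega_1$ such that
$$\Tr_{\omega_0,\psi}(|H_{\bar f}|^p)=0<\Tr_{\omega_1,\psi}(|H_{\bar f}|^p).$$
\end{thm}

\begin{proof}
Start with $r_1:=0$. Given $r_j$, choose $u_j\geq r_j+2$ so large that $\psi(u_j)\geq j(\psi(r_j)+C_\psi)$, and put $s_j:=u_j^{2j}$ and $r_{j+1}:=s_j^j$. Let $\varphi$ be obtained from $\psi$ by replacing its graph over each interval $[r_j,s_j]$ by the chord. Then $\varphi$ is increasing and concave, $\varphi(0)=0$, $\varphi\leq\psi$, and $\varphi=\psi$ on $[s_j,s_j^j]$.

The $j$-th chord has slope at most $\psi(s_j)/s_j\leq C_\psi/\sqrt{s_j}$. Therefore
$$\varphi(t)\leq\psi(r_j)+C_\psi\leq\psi(t)/j,\qquad u_j\leq t\leq u_j^j=\sqrt{s_j}.$$
Lemma \ref{lem:limits}, applied to $(u_j)$ and to $(s_j)$, yields $\omega_0$ and $\omega_1$ with
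$$\omega_0(\varphi/\psi)=0\quad\text{and}\quad\omega_1(\varphi/\psi)=1.$$

Let $\mu:=(\varphi')^{1/p}$, where $\varphi'$ is the right derivative. This function is non-increasing and constant on $(0,1]$, and $\sigma_\mu=\varphi/\psi\leq1$. Define
$$f(z):=\sum_{n\geq0}\mu(2^n)z^{2^n}.$$
Then $W_n*f=\mu(2^n)z^{2^n}$, so $\|f\|_{B_q}^q=\sum_n2^n\mu(2^n)^q$. By Cauchy condensation, this sum lies between $\frac12\int_0^\infty\mu^q$ and $2\int_0^\infty\mu^q$. In other words,
$$\frac{\|f\|_{B_q}^q}{\psi(\e^{1/(q-p)})}\sim\zeta_\mu(t),\qquad q=p+1/\log t,\quad t>1.$$
Theorem \ref{thm:extra}(i) and part I) now show that $f\in B_q$ for all $q>p$ and that $H_{\bar f}\in\M_\psi^{(p)}$. By part II) and Theorem \ref{thm:extra}(ii),
$$\Tr_{\omega_i,\psi}(|H_{\bar f}|^p)\sim\omega_i(\zeta_\mu)\sim\omega_i(\varphi/\psi)=i,\qquad i=0,1.\qedhere$$
\end{proof}

\section{Uniform constants in Peller's theorem}
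\label{sec:peller}

We claim no novelty for this section. De la Salle \cite{dlS} obtains sharper constants, and mentions a short elementary proof by Ricard, which we have not seen and which may well coincide with the one below. We use H\"older's inequality for Schatten norms, and the Riesz-Thorin theorem for linear maps between $L^q$-spaces and Schatten classes (see \cite[Chapter 2]{Simon}).

\begin{proof}[Proof of Theorem \ref{thm:peller}]
Since $|f(0)|\leq\|f\|_{B_q}$ and $\|1\|_{B_q}=1$, we may assume that $f(0)=0$. Put $f_n:=W_n*f$ and $\Gamma:=(\hat f(j+k))_{j\geq1,k\geq0}$, so that $\|\Gamma\|_q=\|H_{\bar f}\|_q$.

\emph{Upper bound for $\|\Gamma\|_q$.} For a finite set $I\subseteq\Z$, let $P_I$ be the projection of $L^2(S^1)$ onto the span of $\{z^k:k\in I\}$. The bound $\|uP_I\|_r\leq|I|^{1/r}\|u\|_{L^r}$ is clear for $r=2$ and $r=\infty$, and so holds for $2\leq r\leq\infty$. Write a polynomial $g$ as $uv$ with $|u|=|v|=|g|^{1/2}$. H\"older's inequality gives
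\begin{equation}
\label{eq:block}
\|P_IgP_J\|_q\leq\|P_Iu\|_{2q}\|vP_J\|_{2q}\leq(|I||J|)^{1/(2q)}\|g\|_{L^q}.
\end{equation}
Let $I_0:=\{0\}$ and $I_n:=[2^{n-1},2^n)\cap\Z$ for $n\geq1$. Let $\Gamma_{m,n}$ be the block of $\Gamma$ with rows in $I_m$ and columns in $I_n$, and put $l:=\max\{m,n\}\geq1$. This block only involves coefficients of $f$ with index in $[2^{l-1},2^{l+1}]$, and these agree with the coefficients of $g_l:=f_{l-1}+f_l+f_{l+1}$. So $\Gamma_{m,n}$ is the matrix of $P_{I_m}g_lP_{-I_n}$, and \eqref{eq:block} gives
$$\|\Gamma_{m,n}\|_q^q\leq2^{-|m-n|/2}\,2^l\|g_l\|_{L^q}^q.$$
The blocks with a fixed value of $d=m-n$ have disjoint rows, disjoint columns and distinct values of $l$. Their sum therefore has $\Sch^q$-norm at most
$$2^{-|d|/(2q)}\Big(\sum_{l\geq1}2^l\|g_l\|_{L^q}^q\Big)^{1/q}\leq4\cdot2^{-|d|/(2p_0)}\|f\|_{B_q}.$$
Summing over $d\in\Z$ proves the upper bound.

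\emph{Lower bound for $\|\Gamma\|_q$.} For $n\geq2$ put $N:=2^{n-2}$ and define sequences on $\Z$ by
$$a_n:=\chi_{[N,3N)},\qquad b_n:=\chi_{(N,3N]}+\tfrac12\chi_{(3N,5N]}.$$
Their convolution is
$$(a_n*b_n)(k)=(2N-|k-4N|)_++\tfrac12(2N-|k-6N|)_+=2N\,\hat W_n(k).$$
For $z\in S^1$, the vectors $x_{n,z}:=(2N)^{-1/2}(a_n(k)z^k)_k$ and $y_{n,z}:=(2N)^{-1/2}(b_n(j)\bar z^j)_j$ thus satisfy $\langle\Gamma x_{n,z},y_{n,z}\rangle=f_n(z)$. Both have norm at most $\sqrt2$.

Let $\nu$ be the measure on $\{2,3,\ldots\}\times S^1$ that equals $2^n$ times normalized arc length on the $n$-th circle. An integer lies in at most three of the intervals $[N,5N]$, so Parseval's identity gives
$$\int|\langle\xi,x_{n,z}\rangle|^2\dd\nu\leq6\|\xi\|^2,\qquad\int|\langle\eta,y_{n,z}\rangle|^2\dd\nu\leq6\|\eta\|^2$$
for all square summable $\xi$ and $\eta$. Consider the map sending an operator $T$ to the function $(n,z)\mapsto\langle Tx_{n,z},y_{n,z}\rangle$. It has norm at most $2$ from the bounded operators to $L^\infty(\nu)$. It has norm at most $6$ from $\Sch^1$ to $L^1(\nu)$, by the Cauchy-Schwarz inequality applied to operators of rank one. Interpolating and taking $T=\Gamma$, we obtain
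$$\sum_{n\geq2}2^n\|f_n\|_{L^q}^q\leq6^q\|\Gamma\|_q^q.$$
The terms $n=0,1$ involve only $\hat f(1),\hat f(2),\hat f(3)$. These are entries of $\Gamma$, and so are at most $\|\Gamma\|_q$ in modulus.
\end{proof}

\end{document}
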